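\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{A Short Construction of Ueda's Homomorphism from Guay's affine Yangian to a non-rectangular $W$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Ueda's theorem that Guay's affine Yangian of $\widehat{\mathfrak{sl}}(n)$ maps to the universal enveloping algebra of the $W$-algebra of $\mathfrak{gl}(m+n)$ with a nilpotent element of type $(2^n,1^{m-n})$. The idea is to replace the relation $[H_{i,1},H_{j,1}]=0$ by $[X^+_{i,1},X^-_{j,1}]=0$ for $i\neq j$, in which almost all contractions vanish.
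\end{abstract}

\section{Introduction}

Quantum Hamiltonian reduction attaches a vertex algebra $\mathcal{W}^k(\mathfrak{g},f)$, the $W$-algebra, to a reductive Lie algebra $\mathfrak{g}$, a nilpotent element $f$ and a level $k$ (\cite{KRW}, \cite{KW}). In type $A$, these algebras are closely related to Yangians. For finite $W$-algebras this was worked out by Brundan-Kleshchev \cite{BK} and De Sole-Kac-Valeri \cite{DKV}. For principal $W$-algebras it underlies the work of Schiffmann-Vasserot \cite{SV} on the AGT conjecture. For rectangular nilpotent elements, Ueda \cite{Urec} and Kodera-Ueda \cite{KU} obtained a homomorphism from Guay's affine Yangian (\cite{Gu2}, \cite{Gu1}) to the universal enveloping algebra of the $W$-algebra.

In this article we give a new proof of the following non-rectangular case, which is the main theorem of Ueda \cite{U}.
\begin{Theorem}\label{T1}
Let $m\geq n\geq3$ and $k\in\mathbb{C}$, and let $f\in\mathfrak{gl}(m+n)$ be nilpotent of type $(2^n,1^{m-n})$. For
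\begin{equation*}
\hbar=-1,\qquad\ve=k+m+n,
\end{equation*}
the formulas of Theorem~\ref{Main} define an algebra homomorphism
\begin{equation*}
\Phi\colon Y_{\hbar,\ve}(\widehat{\mathfrak{sl}}(n))\to\mathcal{U}(\mathcal{W}^k(\mathfrak{gl}(m+n),f)).
\end{equation*}
\end{Theorem}

We know of two earlier approaches. The proof in \cite{U} checks the minimalistic presentation of the Yangian directly. Its hard part is the relation $[H_{i,1},H_{j,1}]=0$, which needs the OPE of two generators of conformal weight $2$, obtained in two long appendices, as well as computations modelled on Kodera's proof of the evaluation map \cite{K}. The extension to other nilpotent elements in \cite{U1} builds on this case. Later, Ueda \cite{U3} gave a conceptual construction for general nilpotent elements, by composing the coproduct \cite{GNW}, an edge contraction \cite{U2} and evaluation maps \cite{K}, and comparing the result with the Miura map. The computation then moves into these three homomorphisms, each of which needs its own verification of $[H_{i,1},H_{j,1}]=0$.

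Our proof uses none of these maps, and it never computes with the images of the $H_{i,1}$ beyond identifying them. We show that, given the other relations, $[H_{i,1},H_{j,1}]=0$ is a formal consequence of
\begin{equation*}
[X^+_{i,1},X^-_{j,1}]=0\qquad(i\neq j).
\end{equation*}
The two elements in this bracket sit in the matrix positions $(i,i+1)$ and $(j+1,j)$, and neither row index is congruent to a column index modulo $n$. For such indices the OPE takes only a few lines, and the bracket vanishes by a simple count.

In Section 2, we prove this reduction. In Section 3, we describe the $W$-algebra and the elements that enter $\Phi$. In Section 4, we compute the OPEs that we need, and rewrite them with indices in $\mathbb{Z}$ so that the node $0$ behaves like the others. Theorem~\ref{T1} is proved in Section 5. Section 6 compares the argument with the evaluation map and the finite Yangian. The elements of Section 3 and the formulas for $\Phi$ are due to Ueda, and our OPEs are special cases of those in \cite{U}. We prove everything that we use from the definitions and the standard identities of vertex algebras \cite{Kac}.

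\section{Guay's affine Yangian}

Let $n\geq3$ and let $(a_{i,j})_{0\leq i,j\leq n-1}$ be the Cartan matrix of $\widehat{\mathfrak{sl}}(n)$. We write $\{x,y\}=xy+yx$. As in \cite{U}, we define the Yangian by its minimalistic presentation (\cite{Gu1}, \cite{GNW}).
\begin{Definition}
Put $\beta=\ve+\frac{n}{2}\hbar$. The algebra $Y_{\hbar,\ve}(\widehat{\mathfrak{sl}}(n))$ has generators $X^\pm_{i,r},H_{i,r}$ $(0\leq i\leq n-1,\ r=0,1)$ and relations
\begin{gather}
[H_{i,r},H_{j,s}]=0,\label{Y1}\\
[X^+_{i,0},X^-_{j,0}]=\delta_{i,j}H_{i,0},\label{Y2}\\
[X^+_{i,1},X^-_{j,0}]=\delta_{i,j}H_{i,1}=[X^+_{i,0},X^-_{j,1}],\label{Y3}\\
[H_{i,0},X^\pm_{j,r}]=\pm a_{i,j}X^\pm_{j,r},\label{Y4}\\
[\tilde{H}_{i,1},X^\pm_{j,0}]=\pm a_{i,j}X^\pm_{j,1}\quad\text{if }\{i,j\}\neq\{0,n-1\},\label{Y5}\\
[\tilde{H}_{0,1},X^\pm_{n-1,0}]=\mp(X^\pm_{n-1,1}-\beta X^\pm_{n-1,0}),\qquad
[\tilde{H}_{n-1,1},X^\pm_{0,0}]=\mp(X^\pm_{0,1}+\beta X^\pm_{0,0}),\label{Y6}\\
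[X^\pm_{i,1},X^\pm_{j,0}]-[X^\pm_{i,0},X^\pm_{j,1}]=\pm a_{i,j}\frac{\hbar}{2}\{X^\pm_{i,0},X^\pm_{j,0}\}\quad\text{if }\{i,j\}\neq\{0,n-1\},\label{Y8}\\
[X^\pm_{0,1},X^\pm_{n-1,0}]-[X^\pm_{0,0},X^\pm_{n-1,1}]=\mp\frac{\hbar}{2}\{X^\pm_{0,0},X^\pm_{n-1,0}\}-\beta[X^\pm_{0,0},X^\pm_{n-1,0}],\label{Y9}\\
(\ad X^\pm_{i,0})^{1-a_{i,j}}(X^\pm_{j,0})=0\quad\text{if }i\neq j,\label{Y10}
\end{gather}
where $\tilde{H}_{i,1}=H_{i,1}-\frac{\hbar}{2}H_{i,0}^2$.
\end{Definition}
\begin{Remark}
In \cite{U}, the anticommutator in \eqref{Y9} is misprinted with the sign $\pm$. Its coefficient is $\pm a_{0,n-1}\frac{\hbar}{2}=\mp\frac{\hbar}{2}$, as in \cite{K} and \cite{U3}. Our $\ve$ is that of \cite{U}. The parameter called $\ve$ in \cite{U3} is our $-\ve-n\hbar$.
\end{Remark}

The following criterion is the key to the proof. The manipulations are in the style of \cite{L} and \cite[Section 2]{GNW}, where the opposite implication, from \eqref{Y1} to \eqref{key}, appears.
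\begin{Theorem}\label{criterion}
Suppose that elements $X^\pm_{i,r},H_{i,r}$ of an associative $\mathbb{C}$-algebra satisfy \eqref{Y2}-\eqref{Y4}, \eqref{Y8}, \eqref{Y9} and
\begin{equation}
[X^+_{i,1},X^-_{j,1}]=0\quad\text{for all }i\neq j.\label{key}
\end{equation}
Then they also satisfy \eqref{Y1}, \eqref{Y5} and \eqref{Y6}.
\end{Theorem}
\begin{proof}
Write $x^\pm_i,h_i$ for the elements with $r=0$ and $X^\pm_i,H_i$ for those with $r=1$. Fix $i,j$ and put $a=a_{i,j}$ and $\gamma=a\hbar/2$. If $\{i,j\}=\{0,n-1\}$, replace $X^\pm_0$ and $H_0$ by $X^\pm_0+\beta x^\pm_0$ and $H_0+\beta h_0$. This preserves \eqref{Y3}, \eqref{Y4} and \eqref{key}, and it brings \eqref{Y6} and \eqref{Y9} to the form of \eqref{Y5} and \eqref{Y8}. So we may assume the equation in \eqref{Y8} for our pair, and we have to prove the equations in \eqref{Y5} and \eqref{Y1}.

Taking the bracket of \eqref{Y8} with $x^\mp_i$, and dividing by $2$ if $i=j$, gives
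\begin{equation}
[H_i,x^\pm_j]=\pm aX^\pm_j\pm\gamma\{h_i,x^\pm_j\}.\label{Hx}
\end{equation}
This is \eqref{Y5}. It also holds with $i$ and $j$ exchanged, since \eqref{Y8} is symmetric. By \eqref{Y2}-\eqref{Y4}, $h_i$ commutes with $h_j$ and $H_j$. It remains to prove $[H_i,H_j]=0$ for $i\neq j$.

Put $U^\pm_{i,j}=[X^\pm_i,x^\pm_j]$. Expanding $[x^+_j,[[X^+_i,X^-_j],x^-_i]]=0$ and using \eqref{Hx}, we get
\begin{align*}
[H_i,H_j]&=[[H_i,x^+_j],X^-_j]-[X^+_i,[H_j,x^-_i]]+[U^+_{i,j},U^-_{j,i}]\\
&=S-a\gamma\big(\{x^+_j,X^-_j\}+\{X^+_i,x^-_i\}\big)+[U^+_{i,j},U^-_{j,i}],
\end{align*}
where $S=a[X^+_i,X^-_i]+a[X^+_j,X^-_j]+\gamma\{h_i,H_j\}+\gamma\{h_j,H_i\}$ is symmetric in $i,j$. We subtract the same identity with $i$ and $j$ exchanged, and use \eqref{Y8} in the form $U^\pm_{i,j}=-U^\pm_{j,i}\pm\gamma\{x^\pm_i,x^\pm_j\}$. With $L_i=\{X^+_i,x^-_i\}-\{x^+_i,X^-_i\}$, the result is
\begin{equation*}
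2[H_i,H_j]=-a\gamma(L_i-L_j)+\gamma[\{x^+_i,x^+_j\},U^-_{j,i}]+\gamma[U^+_{j,i},\{x^-_i,x^-_j\}].
\end{equation*}
By \eqref{Y2}-\eqref{Y4}, the last two brackets are
\begin{equation*}
a\{X^-_j,x^+_j\}+\{x^+_i,[H_j,x^-_i]\}\qquad\text{and}\qquad-a\{X^+_j,x^-_j\}+\{x^-_i,[H_j,x^+_i]\}.
\end{equation*}
After substituting \eqref{Hx}, the terms $L_i$ and $L_j$ cancel, and we are left with
\begin{equation*}
2[H_i,H_j]=\gamma^2\big(\{x^-_i,\{h_j,x^+_i\}\}-\{x^+_i,\{h_j,x^-_i\}\}\big)=\gamma^2[h_j,[x^+_i,x^-_i]]=0.\qedhere
\end{equation*}
\end{proof}

\section{Explicit elements of the $W$-algebra}
\subsection{$W$-algebras}
Let $m\geq n$ and $f=\sum_{i=1}^ne_{m+i,m-n+i}\in\mathfrak{gl}(m+n)$. We put
\begin{equation*}
\alpha_1=k+n,\quad\alpha_2=k+m,\quad\alpha=\alpha_1+\alpha_2,\quad I=\{1,\dots,n\},\quad K=\{n-m+1,\dots,0\},
\end{equation*}
so that $|K|=m-n=\alpha_2-\alpha_1$. Let $\mathfrak{b}\subset\mathfrak{gl}(m+n)$ be the block lower triangular subalgebra with basis
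\begin{equation*}
A_{u,v}=e_{m-n+u,m-n+v},\quad B_{i,j}=e_{m+i,m+j},\quad C_{i,u}=e_{m+i,m-n+u}\qquad(i,j\in I,\ u,v\in K\cup I).
\end{equation*}
It carries the invariant form $\kappa$ whose only non-zero values on the basis are given by
\begin{equation*}
\kappa(A_{p,q},A_{u,v})=\alpha_1\delta_{q,u}\delta_{p,v}+\delta_{p,q}\delta_{u,v},\qquad\kappa(B_{p,q},B_{i,j})=\alpha_2\delta_{q,i}\delta_{p,j}+\delta_{p,q}\delta_{i,j}.
\end{equation*}
Let $V^\kappa(\mathfrak{b})$ be the universal affine vertex algebra. We identify $X\in\mathfrak{b}$ with $X_{(-1)}|0\rangle$, omit $|0\rangle$ from scalars, and write $uv=u_{(-1)}v$ and $uvw=u(vw)$. The conformal weight of $A_{u,v}$ and $B_{i,j}$ is $1$, and that of $C_{i,u}$ is $2$. For $X,Y,Y'\in\mathfrak{b}$ and $v\in V^\kappa(\mathfrak{b})$, the operator $X_{(0)}$ is a derivation extending $\ad X$, and we have the standard identities
\begin{gather}
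\begin{aligned}
X_{(1)}\partial Y&=[X,Y],&X_{(1)}(YY')&=\kappa(X,Y)Y'+\kappa(X,Y')Y+[[X,Y],Y'],\\
X_{(2)}\partial Y&=2\kappa(X,Y),\quad&X_{(2)}(YY')&=\kappa([X,Y],Y'),
\end{aligned}\label{V1}\\
(XY)_{(0)}v=\sum_{r\geq0}\frac{1}{r!}\big((\partial^rX)(Y_{(r)}v)+(\partial^rY)(X_{(r)}v)\big),\label{V2}\\
XYv-YXv=(\partial[X,Y])v.\label{V3}
\end{gather}

Let $\mathfrak{a}$ be the Lie superalgebra obtained from $\mathfrak{b}$ by adjoining an odd abelian ideal with basis $\psi_{i,u}$, on which $\mathfrak{b}$ acts as on the $C_{i,u}$. We extend $\kappa$ by zero. Let $d_0\colon V^\kappa(\mathfrak{b})\to V^\kappa(\mathfrak{a})$ be the odd derivation of vertex algebras given by
\begin{gather*}
d_0A_{u,v}=\delta(u\in I)\psi_{u,v},\qquad d_0B_{i,j}=-\psi_{i,j},\\
d_0C_{i,v}=\sum_{u\in K\cup I}A_{u,v}\psi_{i,u}-\sum_{u\in I}\psi_{u,v}B_{i,u}+\alpha_2\partial\psi_{i,v}.
\end{gather*}
Here $\delta(\cdot)$ is $1$ if the condition holds and $0$ otherwise. We use the same realization of the $W$-algebra as \cite{U}, which goes back to \cite{KRW} and \cite{KW}.
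\begin{Definition}
The $W$-algebra $\mathcal{W}^k(\mathfrak{gl}(m+n),f)$ is the graded vertex subalgebra $\ker d_0\subset V^\kappa(\mathfrak{b})$.
\end{Definition}

\subsection{Explicit elements}
For $i,j\in I$, put $P_{i,j}=\sum_{u\in I}A_{u,j}B_{i,u}$ and $R_{i,j}=\sum_{y\in K}A_{y,j}A_{i,y}$, and define
\begin{equation*}
J_{i,j}=A_{i,j}+B_{i,j},\qquad W_{i,j}=C_{i,j}-\alpha_2\partial A_{i,j}+P_{i,j}-R_{i,j},\qquad Z=\sum_{y\in K}A_{y,y}.
\end{equation*}
In \cite{U}, these elements are called $w^{(1)}_{i,j}$, $w^{(2)}_{i,j}$ and $\sum_{x\leq m-n}W^{(1)}_{x,x}$.
\begin{Lemma}
The elements $J_{i,j}$, $W_{i,j}$ and $Z$ lie in $\mathcal{W}^k(\mathfrak{gl}(m+n),f)$.
\end{Lemma}
\begin{proof}
This is clear for $J_{i,j}$ and $Z$. For $W_{i,j}$, it follows from
\begin{equation*}
d_0(P_{i,j}-R_{i,j})=\sum_{u\in I}(\psi_{u,j}B_{i,u}-A_{u,j}\psi_{i,u})-\sum_{y\in K}A_{y,j}\psi_{i,y}=-d_0(C_{i,j}-\alpha_2\partial A_{i,j}).\qedhere
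\end{equation*}
\end{proof}

\section{OPEs of the $W$-algebra $\mathcal{W}^k(\mathfrak{gl}(m+n),f)$}
We write $\mathcal{U}$ for the universal enveloping algebra of $\mathcal{W}^k(\mathfrak{gl}(m+n),f)$ (\cite{FZ}, \cite[Section 6]{MNT}). It is topologically generated by the modes $vt^s$, which satisfy $|0\rangle t^s=\delta_{s,-1}$, $(\partial v)t^s=-s\,vt^{s-1}$ and
\begin{equation}
[ut^r,vt^s]=\sum_{l\geq0}\binom{r}{l}(u_{(l)}v)t^{r+s-l},\qquad(uv)t^s=\sum_{l<0}ut^l\,vt^{s-1-l}+\sum_{l\geq0}vt^{s-1-l}\,ut^l.\label{modes}
\end{equation}
If $v$ has conformal weight $\Delta$, then $vt^s$ has degree $s-\Delta+1$. The algebra $\mathcal{U}$ is degreewise complete, and its multiplication is continuous. In particular, a family of monomials of a fixed degree can be summed in any order under the following condition:
\begin{equation}
\text{for each $N$, all but finitely many of them end in a subword of degree at least $N$.}\label{conv}
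\end{equation}

\begin{Lemma}\label{JW}
For $p,q,i,j\in I$, we have
\begin{align*}
(J_{p,q})_{(0)}J_{i,j}&=\delta_{q,i}J_{p,j}-\delta_{p,j}J_{i,q},&(J_{p,q})_{(1)}J_{i,j}&=\alpha\delta_{q,i}\delta_{p,j}+2\delta_{p,q}\delta_{i,j},\\
(J_{p,q})_{(0)}W_{i,j}&=\delta_{q,i}W_{p,j}-\delta_{p,j}W_{i,q},&(J_{p,q})_{(1)}W_{i,j}&=\alpha_1\delta_{p,j}J_{i,q}+\delta_{p,q}J_{i,j}+\delta_{q,i}\delta_{p,j}Z,\\
&&(J_{p,q})_{(2)}W_{i,j}&=-\alpha_1\alpha\delta_{q,i}\delta_{p,j}-2\alpha_2\delta_{p,q}\delta_{i,j},
\end{align*}
and the higher products vanish.
\end{Lemma}
\begin{proof}
The first line is immediate, and the higher products have negative conformal weight. The derivation $(J_{p,q})_{(0)}$ acts on each of $C_{i,j}$, $\partial A_{i,j}$, $P_{i,j}$, $R_{i,j}$ as on a matrix unit. The operators $(J_{p,q})_{(1)}$ and $(J_{p,q})_{(2)}$ kill $C_{i,j}$, and \eqref{V1} gives their other values:
\begin{equation*}
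\begin{array}{c|c|c}
&(J_{p,q})_{(1)}&(J_{p,q})_{(2)}\\\hline
\partial A_{i,j}&\delta_{q,i}A_{p,j}-\delta_{p,j}A_{i,q}&2\alpha_1\delta_{q,i}\delta_{p,j}+2\delta_{p,q}\delta_{i,j}\\
P_{i,j}&\alpha_1\delta_{p,j}B_{i,q}+\alpha_2\delta_{q,i}A_{p,j}+\delta_{p,q}J_{i,j}&0\\
R_{i,j}&\delta_{p,j}\big((\alpha_2-\alpha_1)A_{i,q}-\delta_{q,i}Z\big)&-(\alpha_2-\alpha_1)\alpha_1\delta_{q,i}\delta_{p,j}
\end{array}
\end{equation*}
Now add the rows with the coefficients $-\alpha_2$, $1$, $-1$.
\end{proof}

The next theorem is all that we need about the OPE of two elements of weight $2$.
\begin{Theorem}\label{WW}
Let $p,q,i,j\in I$ satisfy $\{p,i\}\cap\{q,j\}=\emptyset$. Then
\begin{align}
(W_{p,q})_{(0)}W_{i,j}&=J_{i,q}W_{p,j}-J_{p,j}W_{i,q}+\alpha_1(\partial J_{p,j})J_{i,q}+(\partial J_{p,q})J_{i,j},\label{WW0}\\
(W_{p,q})_{(1)}W_{i,j}&=\alpha_1J_{p,j}J_{i,q}+J_{p,q}J_{i,j},\label{WW1}
\end{align}
and the higher products vanish.
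\end{Theorem}
\begin{proof}
The fields $A,B,C$ with first index in $\{p,i\}$ and second index in $\{q,j\}$ commute with each other. For $u\in I$ and $y\in K$, we find from \eqref{V1} that
\begin{equation*}
\begin{array}{c|c|c}
X&X_{(0)}W_{i,j}&X_{(1)}W_{i,j}\\\hline
C_{p,q}&B_{i,q}C_{p,j}-A_{p,j}C_{i,q}&0\\
A_{u,q}&-\delta_{u,j}W_{i,q}+A_{u,j}B_{i,q}&\alpha_1\delta_{u,j}J_{i,q}+\delta_{u,q}B_{i,j}\\
B_{p,u}&\delta_{u,i}(C_{p,j}+P_{p,j})-A_{p,j}B_{i,u}&\alpha_2\delta_{u,i}A_{p,j}+\delta_{u,p}A_{i,j}\\
A_{y,q}&A_{y,j}J_{i,q}&0\\
A_{p,y}&-A_{p,j}A_{i,y}&0
\end{array}
\end{equation*}
and that $X_{(r)}W_{i,j}=0$ for $r\geq2$ in each case. We insert these values into \eqref{V2} and reorder by \eqref{V3}. The only reorderings that produce a correction are
\begin{gather*}
\sum_{u\in I}A_{u,q}A_{p,j}B_{i,u}=A_{p,j}P_{i,q}-(\partial A_{p,q})B_{i,j},\qquad\sum_{u\in I}B_{p,u}A_{u,j}B_{i,q}=B_{i,q}P_{p,j}+(\partial B_{p,q})A_{i,j},\\
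\sum_{y\in K}A_{p,y}A_{y,j}=R_{p,j}+(\alpha_2-\alpha_1)\partial A_{p,j}.
\end{gather*}
Hence
\begin{align*}
(P_{p,q})_{(0)}W_{i,j}&=A_{i,q}C_{p,j}+J_{i,q}(P_{p,j}+\alpha_1\partial B_{p,j})-A_{p,j}(P_{i,q}-\alpha_2\partial A_{i,q})\\
&\quad-B_{p,j}W_{i,q}+(\partial J_{p,q})J_{i,j},\\
(R_{p,q})_{(0)}W_{i,j}&=J_{i,q}\big(R_{p,j}+(\alpha_2-\alpha_1)\partial A_{p,j}\big)-A_{p,j}R_{i,q}.
\end{align*}
Together with the first row of the table and $(\partial A_{p,q})_{(0)}=0$, this gives \eqref{WW0}.

For $r\geq2$, the element $(W_{p,q})_{(r)}W_{i,j}$ has conformal weight at most $1$, and $\sum_{l\in\{p,i\}}(J_{l,l})_{(0)}$ acts on it by $2$. In these weights the eigenvalues of this operator are $0,\pm1$, so the element is zero. Skew-symmetry and \eqref{WW0} now give
\begin{equation*}
\partial\big((W_{p,q})_{(1)}W_{i,j}\big)=(W_{p,q})_{(0)}W_{i,j}+(W_{i,j})_{(0)}W_{p,q}=\partial(\alpha_1J_{p,j}J_{i,q}+J_{p,q}J_{i,j}).
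\end{equation*}
By the PBW theorem, $\partial$ is injective in positive conformal weight, and \eqref{WW1} follows.
\end{proof}

We rewrite these OPEs using the classical identification of loops in $\mathfrak{gl}(n)$ with periodic $\mathbb{Z}\times\mathbb{Z}$ matrices (see \cite{KR}, and \cite{N} in the context of deformed $W$-algebras). For $a\in\mathbb{Z}$, write $a=\bar{a}+na'$ with $\bar{a}\in I$. From now on, $\equiv$ is congruence modulo $n$, and \emph{the letters $\sigma,\rho$ run over $n\mathbb{Z}$}. We define elements of degree $b'-a'$ by
\begin{equation*}
E_{a,b}=J_{\bar{a},\bar{b}}t^{b'-a'}-\delta_{a,b}\,a'\alpha,\qquad F_{a,b}=W_{\bar{a},\bar{b}}t^{b'-a'+1}-\alpha_1b'E_{a,b},
\end{equation*}
where $F_{a,b}$ is defined only for $a\not\equiv b$. They satisfy
\begin{equation}
E_{a+n,b+n}=E_{a,b}-\delta_{a,b}\alpha,\qquad F_{a+n,b+n}=F_{a,b}-\alpha_1E_{a,b}.\label{shift}
\end{equation}
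\begin{Corollary}\label{COR}
For all $a,b,c,d\in\mathbb{Z}$,
\begin{equation}
[E_{a,b},E_{c,d}]=\sum_\sigma\Big(\delta_{b+\sigma,c}E_{a+\sigma,d}-\delta_{a+\sigma,d}E_{c,b+\sigma}+\frac{2\sigma}{n}\delta_{a+\sigma,b}\delta_{c,d+\sigma}\Big).\label{EE}
\end{equation}
If $c\not\equiv d$ and $(\bar{a},\bar{b})\neq(\bar{d},\bar{c})$, then
\begin{equation}
[E_{a,b},F_{c,d}]=\sum_\sigma\Big(\delta_{b+\sigma,c}F_{a+\sigma,d}-\delta_{a+\sigma,d}F_{c,b+\sigma}+\frac{\sigma}{n}\delta_{a+\sigma,b}E_{c,d+\sigma}\Big).\label{EF}
\end{equation}
If $\{\bar{a},\bar{c}\}\cap\{\bar{b},\bar{d}\}=\emptyset$, then
\begin{equation}
[F_{a,b},F_{c,d}]=\sum_\sigma G_\sigma+\Omega,\label{FF}
\end{equation}
where
\begin{equation*}
G_\sigma=E_{c+\sigma,b}F_{a,d+\sigma}-E_{a,d+\sigma}F_{c+\sigma,b},\qquad\Omega=\sum_\sigma\frac{\sigma}{n}\omega_\sigma,\qquad\omega_\sigma=E_{a,b-\sigma}E_{c,d+\sigma},
\end{equation*}
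and the two factors of each of these products commute.
\end{Corollary}
\begin{proof}
Put $(p,q,i,j)=(\bar{a},\bar{b},\bar{c},\bar{d})$, $r=b'-a'$ and $s=d'-c'$. Equation \eqref{EE} restates the first line of Lemma~\ref{JW}, since the central term $r\alpha$ is absorbed by the constants in $E_{d,d}-E_{c,c}$. Under the hypothesis of \eqref{EF}, Lemma~\ref{JW} gives
\begin{equation*}
[J_{p,q}t^r,W_{i,j}t^{s+1}]=\delta_{q,i}W_{p,j}t^{r+s+1}-\delta_{p,j}(W_{i,q}t^{r+s+1}-r\alpha_1J_{i,q}t^{r+s})+r\delta_{p,q}J_{i,j}t^{r+s}.
\end{equation*}
Subtracting $\alpha_1d'[E_{a,b},E_{c,d}]$ yields \eqref{EF}, because $(b+\sigma)'=r+d'$ when $a+\sigma=d$.

Under the hypothesis of \eqref{FF}, Lemma~\ref{JW} shows that $[F_{a,b},F_{c,d}]=[W_{p,q}t^{r+1},W_{i,j}t^{s+1}]$, and that every product on the right of \eqref{WW0} and \eqref{WW1} is a product of commuting fields. By \eqref{modes}, the bracket is therefore
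\begin{equation*}
\sum_{l+v=r+s}\Big(J_{i,q}t^v\,W_{p,j}t^{l+1}-J_{p,j}t^l\,W_{i,q}t^{v+1}+\alpha_1(r-l)J_{p,j}t^l\,J_{i,q}t^v+(r-l)J_{p,q}t^l\,J_{i,j}t^v\Big).
\end{equation*}
The first three terms with $l=(d+\sigma)'-a'$ add up to $G_\sigma$. The last term with $l=r-\sigma/n$ is $\frac{\sigma}{n}\omega_\sigma$.
\end{proof}

\section{The homomorphism from Guay's affine Yangian to the universal enveloping algebra of $\mathcal{W}^k(\mathfrak{gl}(m+n),f)$}
For $i,a,b\in\mathbb{Z}$, we set
\begin{equation*}
Q^i_{a,b}=\sum_{u=-\infty}^{i}E_{a,u}E_{u,b},\qquad T^i_{a,b}=F_{a,b}-Q^i_{a,b}\quad(\text{the latter for }a\not\equiv b).
\end{equation*}
The series satisfies \eqref{conv}. For $i\in\mathbb{Z}$, define
\begin{gather*}
x^+_i=E_{i,i+1},\qquad x^-_i=E_{i+1,i},\qquad h_i=E_{i,i}-E_{i+1,i+1},\\
X^+_i=T^i_{i,i+1}+\frac{i}{2}x^+_i,\qquad X^-_i=T^i_{i+1,i}+\frac{i}{2}x^-_i.
\end{gather*}
For $0\leq i\leq n-1$, define
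\begin{gather*}
H_i=D_i+\frac{i}{2}h_i+E_{i,i}E_{i+1,i+1}-Q^i_{i,i}+Q^i_{i+1,i+1},\\
D_i=\begin{cases}
W_{n,n}t-W_{1,1}t+\alpha_1J_{n,n}t^0+\alpha_1\alpha+Zt^0&\text{ if }i=0,\\
W_{i,i}t-W_{i+1,i+1}t&\text{ if }i\neq0.
\end{cases}
\end{gather*}
\begin{Theorem}\label{Main}
Let $\hbar=-1$ and $\ve=n+\alpha_2$. The assignment
\begin{equation*}
X^\pm_{i,0}\mapsto x^\pm_i,\quad H_{i,0}\mapsto h_i,\quad X^\pm_{i,1}\mapsto X^\pm_i,\quad H_{i,1}\mapsto H_i\qquad(0\leq i\leq n-1)
\end{equation*}
extends to an algebra homomorphism $\Phi\colon Y_{\hbar,\ve}(\widehat{\mathfrak{sl}}(n))\to\mathcal{U}$.
\end{Theorem}
\begin{Remark}
This is exactly the map of \cite[Section 5]{U}. For $1\leq i\leq n-1$, this is seen from
\begin{equation*}
Q^i_{a,b}=\sum_{s\geq0}\Big(\sum_{u=1}^iJ_{a,u}t^{-s}J_{u,b}t^s+\sum_{u=i+1}^nJ_{a,u}t^{-s-1}J_{u,b}t^{s+1}\Big)\qquad(a,b\in I).
\end{equation*}
For $i=0$, we have $x^+_0=J_{n,1}t$, $x^-_0=J_{1,n}t^{-1}$ and $E_{0,0}=J_{n,n}t^0+\alpha$, so that
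\begin{align*}
X^+_0&=W_{n,1}t^2-\alpha x^+_0-\sum_{s\geq0}\sum_{u\in I}J_{n,u}t^{-s}J_{u,1}t^{s+1},\\
X^-_0&=W_{1,n}t^0+\alpha_1x^-_0-\alpha x^-_0-\sum_{s\geq0}\sum_{u\in I}J_{1,u}t^{-s-1}J_{u,n}t^s,\\
H_0&=D_0-\alpha h_0+J_{n,n}t^0(J_{1,1}t^0-\alpha)-\sum_{s\geq0}\sum_{u\in I}\big(J_{n,u}t^{-s}J_{u,n}t^s-J_{1,u}t^{-s-1}J_{u,1}t^{s+1}\big).
\end{align*}
\end{Remark}

By Lemma~\ref{JW}, the elements $x^\pm_i,h_i$ are the images of the Chevalley generators of $\widehat{\mathfrak{sl}}(n)$ at level $\alpha$, and $X^\pm_i$ has the same weight as $x^\pm_i$ for the elements $J_{l,l}t^0$. Hence \eqref{Y2}, \eqref{Y4} and \eqref{Y10} hold. In view of Theorem~\ref{criterion}, it remains to prove the two lemmas below.

\begin{Lemma}\label{linear}
The relations \eqref{Y3}, \eqref{Y8} and \eqref{Y9} hold.
\end{Lemma}
\begin{proof}
Let $E_{a,b}=x^\pm_j$, that is, $(a,b)=(j,j+1)$ or $(j+1,j)$. By \eqref{EE},
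\begin{align}
[E_{a,b},Q^i_{c,d}]&=\sum_\sigma\big(\delta_{b+\sigma,c}Q^i_{a+\sigma,d}-\delta_{a+\sigma,d}Q^i_{c,b+\sigma}\big)\nonumber\\
&\quad+\sum_\sigma\big(\delta(b+\sigma\leq i)-\delta(a+\sigma\leq i)\big)E_{c,b+\sigma}E_{a+\sigma,d}.\label{EQ}
\end{align}
The coefficient in the second sum equals $\mp\delta_{j+\sigma,i}$.

First let $j=i$, with $0\leq i\leq n-1$. Then \eqref{EF} and \eqref{EQ} give $[X^\pm_i,x^\pm_i]=\mp(x^\pm_i)^2$, which is \eqref{Y8}. Equation \eqref{EQ} also gives
\begin{equation*}
[Q^i_{i,i+1},x^-_i]=[x^+_i,Q^i_{i+1,i}]=Q^i_{i,i}-Q^i_{i+1,i+1}-E_{i,i}E_{i+1,i+1}.
\end{equation*}
So \eqref{Y3} amounts to $[F_{i,i+1},x^-_i]=D_i=[x^+_i,F_{i+1,i}]$. This is immediate from Lemma~\ref{JW} if $i\neq0$. If $i=0$, the same lemma gives
\begin{align*}
[F_{0,1},x^-_0]&=-[J_{1,n}t^{-1},W_{n,1}t^2]=(W_{n,n}-W_{1,1})t+(\alpha_1J_{n,n}+Z)t^0+\alpha_1\alpha=D_0,\\
[x^+_0,F_{1,0}]&=[J_{n,1}t,W_{1,n}t^0]+\alpha_1h_0=(W_{n,n}-W_{1,1})t+(\alpha_1J_{1,1}+Z)t^0+\alpha_1h_0=D_0.
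\end{align*}

Now let $i,j$ be any integers with $j\not\equiv i$. The second sum in \eqref{EQ} vanishes. For $\{c,d\}=\{i,i+1\}$, equation \eqref{EF} applies because $n\geq3$, and we obtain
\begin{equation*}
[E_{a,b},T^i_{c,d}]=\sum_\sigma\big(\delta_{b+\sigma,c}T^i_{a+\sigma,d}-\delta_{a+\sigma,d}T^i_{c,b+\sigma}\big).
\end{equation*}
Thus $[x^\mp_j,X^\pm_i]=0$, which completes \eqref{Y3}. Likewise $[x^\pm_j,X^\pm_i]=0$ when $i$ and $j$ are not adjacent modulo $n$, which gives \eqref{Y8} for $a_{i,j}=0$. For adjacent nodes, the same formula gives
\begin{align*}
[T^i_{i,i+1},x^+_{i+1}]-[x^+_i,T^{i+1}_{i+1,i+2}]&=T^i_{i,i+2}-T^{i+1}_{i,i+2}=x^+_ix^+_{i+1},\\
[T^i_{i+1,i},x^-_{i+1}]-[x^-_i,T^{i+1}_{i+2,i+1}]&=T^{i+1}_{i+2,i}-T^i_{i+2,i}=-x^-_{i+1}x^-_i.
\end{align*}
Adding $-\frac{1}{2}[x^\pm_i,x^\pm_{i+1}]$, we find
\begin{equation*}
[X^\pm_i,x^\pm_{i+1}]-[x^\pm_i,X^\pm_{i+1}]=\pm\frac{1}{2}\{x^\pm_i,x^\pm_{i+1}\}\qquad(i\in\mathbb{Z}).
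\end{equation*}
For $0\leq i\leq n-2$, this is \eqref{Y8}. For $i=n-1$, it is \eqref{Y9}, since \eqref{shift} gives $x^\pm_n=x^\pm_0$ and
\begin{equation*}
X^\pm_n=X^\pm_0+\Big(-\alpha_1+\alpha+\frac{n}{2}\Big)x^\pm_0=X^\pm_0+\beta x^\pm_0.\qedhere
\end{equation*}
\end{proof}

\begin{Lemma}\label{quadratic}
If $i\not\equiv j$, then $[X^+_i,X^-_j]=0$.
\end{Lemma}
\begin{proof}
Put $(a,b,c,d)=(i,i+1,j+1,j)$, $Q=Q^i_{a,b}$ and $Q'=Q^j_{c,d}$. The brackets $[x^+_i,x^-_j]$, $[X^+_i,x^-_j]$ and $[x^+_i,X^-_j]$ vanish, so we must show that $[F_{a,b}-Q,F_{c,d}-Q']=0$. We have $\{\bar{a},\bar{c}\}\cap\{\bar{b},\bar{d}\}=\emptyset$, so \eqref{FF} applies, and we keep its notation. Let $\Omega_+$ and $\Omega_-$ be the parts of $\Omega$ with $\sigma>0$ and $\sigma<0$, and put $\theta_\sigma=\delta(j+\sigma<i)$. Since $j+\sigma$ is never equal to $i$,
\begin{equation*}
\delta(c+\sigma\leq i)=\delta(d+\sigma\leq i)=\theta_\sigma,\qquad\delta(a-\sigma\leq j)=\delta(b-\sigma\leq j)=1-\theta_\sigma.
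\end{equation*}

We first compute the mixed brackets. By the Leibniz rule and \eqref{EF},
\begin{align*}
[Q,F_{c,d}]&=\Big(\sum_\sigma\theta_\sigma F_{a-\sigma,d}E_{c+\sigma,b}+\Omega_-\Big)+\Big(-\sum_\sigma\theta_\sigma E_{a,d+\sigma}F_{c,b-\sigma}+\Omega_+\Big),\\
[F_{a,b},Q']&=\Big(-\sum_\sigma(1-\theta_\sigma)F_{c+\sigma,b}E_{a-\sigma,d}+\Omega_+\Big)+\Big(\sum_\sigma(1-\theta_\sigma)E_{c,b-\sigma}F_{a,d+\sigma}+\Omega_-\Big).
\end{align*}
We shift indices by \eqref{shift}. The two corrections $\alpha_1\frac{\sigma}{n}E_{a,d+\sigma}E_{c+\sigma,b}$ that arise in the first line cancel. So the two lines equal $\sum_\sigma\theta_\sigma G_\sigma+\Omega$ and $\sum_\sigma(1-\theta_\sigma)G_\sigma+\Omega$, and \eqref{FF} gives
\begin{equation*}
[F_{a,b},F_{c,d}]-[Q,F_{c,d}]-[F_{a,b},Q']=-\Omega.
\end{equation*}

It remains to prove $[Q,Q']=\Omega$. For $u\in\mathbb{Z}$, put
\begin{equation*}
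M_{\sigma,u}=E_{a,u}E_{c+\sigma,b}E_{u-\sigma,d},\qquad N_{\sigma,u}=E_{c,u-\sigma}E_{a,d+\sigma}E_{u,b},
\end{equation*}
and let $\sum'$ denote the sum over all pairs $(\sigma,u)$ with $u\leq\min(i,j+\sigma)$. This condition means $u\leq j+\sigma$ if $\theta_\sigma=1$, and $u\leq i$ if $\theta_\sigma=0$. By the Leibniz rule, $[Q,Q']$ is the total of the four left hand sides below, where $\sum$ runs over $u\leq i$ and $v\leq j$. Each of these series satisfies \eqref{conv}, because the degree of $E_{u,b}$ (resp.\ $E_{v,d}$) is non-negative and tends to $\infty$ as $u$ (resp.\ $v$) tends to $-\infty$. By \eqref{EE},
\begin{align}
{\textstyle\sum}\,E_{a,u}[E_{u,b},E_{c,v}]E_{v,d}&=-{\textstyle\sum'}M_{\sigma,u}+2\Omega_+,\label{q1}\\
{\textstyle\sum}\,E_{c,v}[E_{a,u},E_{v,d}]E_{u,b}&={\textstyle\sum'}N_{\sigma,u}+2\Omega_-,\label{q2}\\
{\textstyle\sum}\,[E_{a,u},E_{c,v}]E_{u,b}E_{v,d}&={\textstyle\sum'}\theta_\sigma M_{\sigma,u}-{\textstyle\sum'}(1-\theta_\sigma)E_{c,u-\sigma}E_{u,b}E_{a,d+\sigma},\label{q3}\\
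{\textstyle\sum}\,E_{c,v}E_{a,u}[E_{u,b},E_{v,d}]&={\textstyle\sum'}(1-\theta_\sigma)E_{c+\sigma,b}E_{a,u}E_{u-\sigma,d}-{\textstyle\sum'}\theta_\sigma N_{\sigma,u}.\label{q4}
\end{align}
Here the brackets in \eqref{q3} and \eqref{q4} have no central term, since $u+v<a+c=b+d$. None of the four brackets produces an $E$ with two equal indices, so we could shift the indices of the resulting elements freely.

Two of the sums on the right differ from $N_{\sigma,u}$ and $M_{\sigma,u}$ by one transposition. By \eqref{EE},
\begin{align*}
E_{c,u-\sigma}E_{u,b}E_{a,d+\sigma}&=N_{\sigma,u}-\sum_\rho\delta_{u,d+\sigma+\rho}\,\omega_\rho,\\
E_{c+\sigma,b}E_{a,u}E_{u-\sigma,d}&=M_{\sigma,u}-\sum_\rho\delta_{u,c+\sigma-\rho}\,\omega_\rho.
\end{align*}
When we add \eqref{q1}-\eqref{q4}, all the $M_{\sigma,u}$ and $N_{\sigma,u}$ therefore cancel, and we obtain
\begin{equation*}
[Q,Q']=2\Omega+\sum_\rho\omega_\rho\sum_\sigma(1-\theta_\sigma)(\theta_{\sigma+\rho}-\theta_{\sigma-\rho}).
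\end{equation*}
Finally, $\sum_\sigma(1-\theta_\sigma)\theta_{\sigma-\rho}$ counts the $\sigma$ with $i<j+\sigma<i+\rho$, and so equals $\max(\rho/n,0)$. The inner sum is thus $-\rho/n$, and $[Q,Q']=2\Omega-\Omega=\Omega$.
\end{proof}

Theorem~\ref{Main}, and with it Theorem~\ref{T1}, now follows from Theorem~\ref{criterion} and Lemmas~\ref{linear} and~\ref{quadratic}.

\section{A relationship with the evaluation map and the finite Yangian}
The evaluation map of \cite{Gu1} and \cite{K}, on which both earlier approaches rely, is a by-product of Section 5. Consider $\widehat{\mathfrak{gl}}(n)$ with the form $\alpha\delta_{q,i}\delta_{p,j}+z\delta_{p,q}\delta_{i,j}$, so that $z$ replaces the factor $2$ in \eqref{EE}, and omit all $F_{a,b}$ and $D_i$ from the definitions. The proof of Lemma~\ref{linear} then works with $\hbar=-1$ and $\ve=\alpha+n$, and the proof of Lemma~\ref{quadratic} gives $[Q,Q']=(z-1)\Omega$. For $z=1$, Theorem~\ref{criterion} yields the evaluation map. This accounts for the normalization $z=1$ in the corrected version of \cite{K}.

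The formulas also have a counterpart in the RTT presentation of $Y(\mathfrak{gl}(n))$, which is the setting of \cite{DKV}. The term $G_0$ of \eqref{FF} matches the relation
\begin{equation*}
[t^{(2)}_{a,b},t^{(2)}_{c,d}]=t^{(1)}_{c,b}t^{(2)}_{a,d}-t^{(2)}_{c,b}t^{(1)}_{a,d}\qquad(a\neq d,\ b\neq c).
\end{equation*}
Similarly, $T^i_{i,i+1}$ matches the coefficient $t^{(2)}_{i,i+1}-\sum_{u\leq i}t^{(1)}_{i,u}t^{(1)}_{u,i+1}$ of the Gauss decomposition (see \cite{BK0}). Apart from periodization, the new feature of the affine case is the term $\Omega$. It occurs once in each of the four brackets of Lemma~\ref{quadratic}, and so it cancels.

\end{document}
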